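\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}

\title{Global convergence to periodic synchrony\\ in a mean-field neural network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Poissonian mean-field model of an excitatory integrate-and-fire network, synchronous spiking appears as a blowup of the firing rate. Sadun and Taillefumier proved that blowups recur forever when the coupling $\lambda$ is large and the network starts almost fully synchronized, and they observed numerically that the recurrence becomes periodic. We prove that, at zero refractory period, periodic synchrony emerges from every initial condition. Let $\Lambda$ be the distance from reset to threshold. First, if $\lambda\ge5\Lambda$, there is exactly one periodic solution and all solutions converge to it, exponentially fast if the initial law has an exponential moment. Second, the coupling above which this always happens is asymptotic to $\Lambda$ for strong noise and to $2\Lambda$ for weak noise. For weak noise and $\Lambda<\lambda<2\Lambda$, the obstruction is a periodic solution in which clusters fire in turn. Third, finite networks lock onto the same rhythm when their size and the elapsed time grow at arbitrary relative rates. The proofs combine a queueing identity, which forces large blowups to occur, with a contraction estimate on the whole history of blowups.
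\end{abstract}

\section{Introduction}

\subsection{Background}

We study the excitatory network of Taillefumier and Whitman \cite{TW} and Sadun and Taillefumier \cite{ST} at zero refractory period. It has $N$ neurons with potentials in $(0,\infty)$, a drive $\nu>0$, a coupling $\lambda>0$ and a reset value $\Lambda>0$. Its rules are the following.
$(i)$ Between spikes, the potentials are independent Wiener processes with drift $-\nu$ and variance $\nu$ per unit time.
$(ii)$ A neuron whose potential is nonpositive becomes inactive and adds a spike to a queue.
$(iii)$ Queued spikes are delivered one after the other, with no time elapsing. A delivery lowers each active potential by an independent normal variable of mean and variance $\lambda/N$, after which $(ii)$ is applied.
$(iv)$ When the queue is empty, all inactive neurons restart from $\Lambda$.
The spikes emitted at one instant form an avalanche. Its size is the fraction of neurons that take part in it.

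Formally, the limit $N\to\infty$ is the Poissonian mean-field (PMF) equation
\[
\partial_tp=(\nu+\lambda f)\Big(\partial_xp+\frac12\partial_x^2p\Big)+f\delta_\Lambda,\qquad p(t,0)=0,\qquad f(t)=\frac{\nu\,\partial_xp(t,0)}{2-\lambda\,\partial_xp(t,0)} .
\]
This is a nonleaky member of the family of noisy integrate-and-fire equations analyzed in \cite{CCP}. The firing rate $f$ can diverge in finite time. A positive fraction of the neurons may then spike together, which is the limit of a macroscopic avalanche.

\subsection{Motivation}

A basic question about such networks is whether excitation drives an arbitrary initial state to a common rhythm. For deterministic oscillators this is Peskin's conjecture \cite{Pe}, proved by Mirollo and Strogatz \cite{MS} for almost all initial states. A continuum version is treated in \cite{MaS}. Independent noise changes the problem, because neurons that have fired together separate again at once.

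For diffusive integrate-and-fire models, the rigorous work on synchronous events has mostly concerned continuation through a blowup \cite{DIRT,TW,DZ,DPSZ}. In particular, Papadopoulos and Taillefumier \cite{PT} proved global well-posedness of Poissonian models with distributed refractory periods. The closest result on long-time behavior is that of \cite{ST}. For $\lambda$ large, and for suitable initial laws with all but $O(1/\lambda)$ of their mass at $\Lambda$, it gives infinitely many blowups, and a periodic solution by Schauder's theorem. Uniqueness and stability of that solution are left open there, as is the fate of unsynchronized initial laws. Asymptotic periodicity is seen in the simulations of \cite{ST}, and periodic blowups are computed for a leaky model in \cite{DTXZ}. The mean-field limit itself is stated as a conjecture in \cite{TW,ST,PT}.

More is known for other types of noise. For neurons that spike at a random rate, oscillations have been obtained by Hopf bifurcation \cite{CTV}. For the bursting model of DeVille, Peskin and Spencer \cite{DPS}, which has finitely many voltage levels, the mean-field limit is a finite-dimensional hybrid system. With two levels and strong coupling, DeVille and Zeng \cite{DeZ} proved by contraction that this system has a globally attracting limit cycle. We know of no such theorem for a diffusive model with blowups. Our goal is to prove one, with a coupling condition of the right order at every noise level, and to transfer it to finite networks.

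\subsection{Time-change approach}

As in \cite{TW,ST}, we use the clock $\sigma=\nu t+\lambda F(t)$, where $F$ is the cumulative firing rate. A similar clock was introduced independently in \cite{DZ}. In this clock, an active neuron is a Wiener process with drift $-1$, and a blowup is an interval during which resets are postponed.

Let $\tau_x$ be the first-passage time to zero of this process started at $x$, and let $\kappa(\sigma,y,x)$ be the density at $y$ of the process killed at zero. Write $H$ for the distribution function of $\tau_\Lambda$, and set $\Hb=1-H$ and $h=H'$. We describe a dynamics by the mean number $G(\sigma)$ of spikes per neuron and by the set $I$ of times at which resets are allowed.

\begin{definition}\label{def:sol}
Let $q_0$ be a probability measure on $(0,\infty)$ and $e(\sigma)=\int\Prob{\tau_x>\sigma}q_0(\dd x)$. A \emph{PMF dynamics started from $q_0$} consists of a continuous nondecreasing function $G$ on $[0,\infty)$ with $G(0)=0$ and a closed set $I\subset[0,\infty)$ containing $0$, such that the functions
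\[
\xi(\sigma)=\max\{\tau\in I:\tau\le\sigma\},\qquad R=G\circ\xi,\qquad\psi(\sigma)=\sigma-\lambda G(\sigma)
\]
satisfy, for all $\sigma$,
\begin{gather}
G(\sigma)-R(\sigma)+\int_{\tau\le\sigma}\Hb(\sigma-\tau)\,\dd R(\tau)+e(\sigma)=1,\label{eq:mass}\\
\psi(\xi(\sigma))=\sup_{\tau\le\sigma}\psi(\tau).\label{eq:sup}
\end{gather}
An \emph{entire dynamics} is defined in the same way on $\mathbb R$, with $e=0$, with $I$ unbounded below, and without the conditions at $0$. We identify entire dynamics that differ by a translation of $\sigma$ and an additive constant in $G$.
\end{definition}

Here $R$ counts resets, and \eqref{eq:mass} says that the inactive and active fractions add up to one. The original time is $t=\Psi(\sigma)=\psi(\xi(\sigma))/\nu$. The law of the active neurons is
\begin{equation}\label{eq:q}
q(\sigma)=\int\kappa(\sigma,\cdot,x)\,q_0(\dd x)+\int_{\tau\le\sigma}\kappa(\sigma-\tau,\cdot,\Lambda)\,\dd R(\tau),
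\end{equation}
where $\kappa(0,\cdot,\Lambda)=\delta_\Lambda$ and the first term is absent for entire dynamics.

A \emph{blowup} is a connected component $(S,U)$ of the complement of $I$. We call $S$ its trigger time and $U$ its exit time. By \eqref{eq:sup}, $\psi(U)=\psi(S)$. The blowup therefore takes place at the single original time $T=\Psi(S)$, and its size is $\pi=G(U)-G(S)=(U-S)/\lambda$.

Equations \eqref{eq:mass} and \eqref{eq:sup} are the renewal equation and the fixed-point equation of \cite{ST}. The solutions of that paper are those for which the blowups are exactly the maximal open intervals on which $\Psi$ is constant. Definition~\ref{def:sol} is slightly wider, since it allows a reset whenever $\psi$ touches its running maximum. This ensures that it includes all limits of finite networks. In particular, a PMF dynamics exists for every $q_0$ (Proposition~\ref{prop:limit}). Our convergence theorem holds for all of them and does not require uniqueness for the initial value problem.

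\subsection{Results}

\begin{definition}\label{def:sync}
The pair $(\lambda,\Lambda)$ is \emph{globally synchronizing} if the following hold.
\begin{itemize}
\item[(a)] There is exactly one entire dynamics. It is periodic, with one blowup per period. We denote its blowup size by $\pi_*$, its period in original time by $T_*>0$, and its law at exit times by $q_*$.
\item[(b)] For every $q_0$ and every PMF dynamics started from $q_0$, the blowups occurring after some finite time form an infinite increasing sequence $(S_k,U_k)$, and
\[
|\pi_k-\pi_*|+|T_{k+1}-T_k-T_*|+\|q(U_k)-q_*\|_{\mathrm{TV}}\longrightarrow0 .
\]
\item[(c)] If $q_0$ has an exponential moment, this convergence is exponential in $k$. In particular, $T_k-kT_*$ converges.
\end{itemize}
\end{definition}

The drive $\nu$ only rescales $t$ and does not affect this property. Our main result is the following.

\begin{theorem}\label{th:main}
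For all $\Lambda>0$ and $\lambda\ge5\Lambda$, the pair $(\lambda,\Lambda)$ is globally synchronizing. Moreover, $1-\Lambda/\lambda\le\pi_*<1$ and $T_*\le\Lambda/\nu$.
\end{theorem}

The proof has three parts.

$(i)$ A neuron stays active for a mean clock time $\Lambda$ after each reset, and the long-run rate of resets is at most $1/\lambda$. As in Little's law \cite{Li}, the average active fraction is then at most $\Lambda/\lambda$. Neurons are inactive only during blowups, so some blowups must have size nearly $1-\Lambda/\lambda$ or more.

$(ii)$ The blowup that follows a large blowup is also large. This is the ignition and combustion mechanism of \cite{ST}. There, the neurons missed by a blowup are controlled through their total mass, which has to be $O(1/\lambda)$. We control them through their ages, and this allows a fixed fraction to be missed.

$(iii)$ Each cycle depends on all earlier cycles. We show that the sensitivities to these cycles sum to less than one. The estimate uses a cancellation: a larger blowup resets more neurons, but it also ages all the survivors.

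The constant $5$ is not optimal. Let $\lambda_s(\Lambda)$ be the infimum of those $\lambda_0$ such that $(\lambda,\Lambda)$ is globally synchronizing for all $\lambda>\lambda_0$. The interspike interval of an isolated neuron has coefficient of variation $\Lambda^{-1/2}$, so small $\Lambda$ means strong noise and large $\Lambda$ means weak noise. We determine the threshold in both limits.

\begin{theorem}\label{th:threshold}
We have $\Lambda\le\lambda_s(\Lambda)\le5\Lambda$ for all $\Lambda>0$, and
\[
\lim_{\Lambda\to0}\frac{\lambda_s(\Lambda)}{\Lambda}=1,\qquad\lim_{\Lambda\to\infty}\frac{\lambda_s(\Lambda)}{\Lambda}=2 .
\]
Moreover, fix $\alpha>1$ and an integer $1\le K<\alpha/(\alpha-1)$. For $\lambda=\alpha\Lambda$ and $\Lambda$ large, there is a periodic dynamics with one blowup per period, whose size tends to $1/K$ as $\Lambda\to\infty$.
\end{theorem}

Thus, for weak noise, a unique rhythm requires twice the coupling $\lambda=\Lambda$ at which the asynchronous state disappears. Just above that coupling, the number of periodic solutions can be arbitrarily large.

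We now turn to finite networks. Their clock $\sigma$ runs at speed $\nu$ between avalanches and advances by $\lambda/N$ during each delivery. Let $G^N(\sigma)$ be the number of spikes up to $\sigma$, divided by $N$. Call a PMF dynamics \emph{nondegenerate} if
\begin{itemize}
\item $G$ is $C^1$ on $[0,\infty)$ and each bounded interval meets finitely many blowups;
\item $G'<1/\lambda$ at $0$, at all exit times, and at all points of $I$ that are not trigger times;
\item $\psi<\psi(S)$ inside each blowup $(S,U)$.
\end{itemize}

\begin{theorem}\label{th:network}
Let the initial potentials be independent with law $q_0$.
\begin{itemize}
\item[(1)] Suppose that some PMF dynamics started from $q_0$ is nondegenerate. This is the case if $\lambda\ge5\Lambda$ and $q_0=\delta_\Lambda$. Then it is the only dynamics started from $q_0$, and $G^N\to G$ locally uniformly in probability. If $\sigma\in I$ is neither a trigger nor an exit time, the potentials of any fixed set of neurons at time $t=\Psi(\sigma)$ converge in law to independent variables with law $q(\sigma)$.
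\item[(2)] Suppose that $(\lambda,\Lambda)$ is globally synchronizing, let $q_0$ be arbitrary, and fix $0<\pi_{\min}<\pi_*$. Consider the first two avalanches of size at least $\pi_{\min}$ that start after clock time $\sigma$. Let $\pi^N(\sigma)$ be the size of the first and $T^N(\sigma)$ the original time between them, with value $\infty$ if they do not exist. Then
\[
\big(\pi^N(\sigma),T^N(\sigma)\big)\longrightarrow(\pi_*,T_*)\quad\text{in probability as }\min(N,\sigma)\to\infty .
\]
\end{itemize}
\end{theorem}

Part (1) proves the conjectured propagation of chaos through any number of nondegenerate blowups. Part (2) places no restriction on how long the network has run compared with its size. Both parts cover the network simulated in \cite{ST}, for which $\Lambda=1$, $\lambda=20$ and $q_0=\delta_\Lambda$.

Zero refractory period is essential for Theorem~\ref{th:main}. With a refractory period $\epsilon>0$, the constant rate $f$ solving $\epsilon f+\Lambda f/(\nu+\lambda f)=1$ gives an asynchronous state for every $\lambda$. We do not determine $\lambda_s(\Lambda)$ exactly at fixed $\Lambda$, nor the stability of the cluster solutions.

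\subsection{Structure}

Section~\ref{sec:apriori} gives estimates valid for all PMF dynamics. Section~\ref{sec:global} proves Theorem~\ref{th:main}, Section~\ref{sec:threshold} proves Theorem~\ref{th:threshold}, and Section~\ref{sec:network} proves Theorem~\ref{th:network}. Appendix~\ref{app} contains elementary bounds on $h$.

\section{A priori estimates in the time-changed picture}\label{sec:apriori}

In this section, we first fix units and record the regularity of $G$. We then bound the rate of resets and deduce that large blowups occur. Finally, we prove uniqueness for nondegenerate dynamics.

\subsection{Units and regularity}

From now on we measure $\sigma$ in units of $\lambda$. Then $\psi=\sigma-G$, the original time is $\Psi=(\lambda/\nu)\,\psi\circ\xi$, and \emph{the size of a blowup equals its length}. The first-passage density has mean $m=\Lambda/\lambda$ and is given by
\begin{equation}\label{eq:h}
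h(\sigma)=\frac1m\,\chi\Big(\frac\sigma m\Big),\qquad\chi(u)=\sqrt\Lambda\,u^{-3/2}\,\mathsf n(z),\qquad z=|1-u|\sqrt{\Lambda/u},
\end{equation}
where $\mathsf n$ is the standard normal density. Extended by zero, $h$ is smooth on $\mathbb R$, and it decays exponentially together with its derivatives. It is unimodal by Lemma~\ref{lem:IG}. The letters $c,C$ denote positive constants that depend only on $(\lambda,\Lambda)$.

The first two $\sigma$-derivatives of $\Prob{\tau_x>\sigma}$ at $\sigma=1$ are bounded in $x$. The Markov property at time $\sigma-1$ therefore gives
\[
e(\sigma)+|e'(\sigma)|+|e''(\sigma)|\le Ce(\sigma-1),\qquad\sigma\ge1 .
\]
The right side tends to zero. It does so exponentially if $q_0$ has an exponential moment, because $\mathbb E\exp(a\tau_x)\le\exp(Cax)$ for small $a>0$. Writing $\Hb=1-H$ in \eqref{eq:mass} for the resets after any fixed time, we see that $G$ is smooth in the interior of its domain, with flux
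\begin{equation}\label{eq:g}
g(\sigma)=G'(\sigma)=\int_{\tau\le\sigma}h(\sigma-\tau)\,\dd R(\tau)-e'(\sigma).
\end{equation}

We use two consequences of \eqref{eq:sup} repeatedly. First, $\psi$ equals its running supremum on $I$. Second,
\begin{equation}\label{eq:idle}
\text{if }\psi(\sigma_1)=\sup_{\tau\le\sigma_1}\psi(\tau),\ \sigma_2>\sigma_1\text{ and }g<1\text{ on }(\sigma_1,\sigma_2),\text{ then }[\sigma_1,\sigma_2]\subset I .
\end{equation}
Indeed, each $\sigma\in(\sigma_1,\sigma_2]$ is then the only maximizer of $\psi$ over $\{\tau\le\sigma\}$, and $I$ is closed.

\subsection{Occurrence of large blowups}

\begin{lemma}\label{lem:env}
Every blowup has size at most $1$, and $\dd R([a,b])\le1+b-a$. Consequently, if $u\ge0$ and $\varphi$ is nonnegative and nonincreasing on $[u,\infty)$, then for all $\sigma$
\begin{equation}\label{eq:env}
\int_{\tau\le\sigma}\varphi(\sigma+u-\tau)\,\dd R(\tau)\le\varphi(u)+\int_u^\infty\varphi .
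\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sup} and \eqref{eq:mass}, $\sigma-\xi(\sigma)\le G(\sigma)-R(\sigma)\le1$. The function $\xi-R=\psi\circ\xi$ is nondecreasing, so $R(b)-R(a^-)\le\xi(b)-\xi(a^-)\le1+b-a$. Thus the cumulative function of the age $\sigma-\tau$ under $\dd R$ is at most that of $\delta_0$ plus Lebesgue measure on $[0,\infty)$. This gives \eqref{eq:env}.
\end{proof}

\begin{lemma}\label{lem:little}
Let $L>0$ and $\delta\ge0$ satisfy $L+\delta<1-m$. There is $A<\infty$ such that every interval of length $A$ on which $e\le\delta$ meets a blowup of size greater than $L$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:mass} over $[a,a+A]$. In the integral term, the resets in $(a,a+A]$ contribute at most $m(A+1)$. The earlier ones contribute at most $C$, by \eqref{eq:env} with $\varphi(v)=\int_v^\infty\Hb$. The average of $G-R$ over the interval is therefore at least $1-m-\delta-C/A$, which exceeds $L$ for large $A$. A point where $G-R>L$ lies in a blowup of size greater than $L$.
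\end{proof}

\subsection{Uniqueness of nondegenerate dynamics}

\begin{lemma}\label{lem:unique}
A nondegenerate dynamics is the only PMF dynamics with its initial law.
\end{lemma}

\begin{proof}
Let $(\tilde G,\tilde I)$ be another one. It has the same function $e$, so $\tilde g$ is continuous on $[0,\infty)$ by \eqref{eq:g}. Suppose the two agree up to a point $\sigma_1\in I$ that is not a trigger time. Then $\tilde g(\sigma_1)=g(\sigma_1)<1$, and by \eqref{eq:idle} both $I$ and $\tilde I$ contain a right neighborhood of $\sigma_1$. There, $g$ and $\tilde g$ solve the same linear Volterra equation \eqref{eq:g}. Agreement therefore extends to the next trigger time $S$.

On the blowup $(S,U)$ we have $\tilde G(\sigma)-G(\sigma)=\int_{(S,\sigma]}H(\sigma-\tau)\,\dd\tilde R(\tau)\ge0$. Hence $\tilde\psi\le\psi<\psi(S)$ there, and $\tilde I$ does not meet $(S,U)$. It follows that $\tilde G=G$ up to $U$. Since $g(U)<1$, \eqref{eq:idle} gives $U\in\tilde I$. We conclude by induction on the blowups.
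\end{proof}

\section{Global synchronization}\label{sec:global}

In this section, we prove that an explicit condition on $h$ implies global synchronization. We first state the condition. We then show that large blowups persist and that any two sequences of large blowups approach one another. Finally, we check the condition for $\lambda\ge5\Lambda$.

\subsection{A criterion on the first-passage density}

Consider positive numbers $u_0<L<1$ and $\bar s,\mu,\hat y,\hat z$. The number $L$ will bound blowup sizes from below, and $\bar s$ will bound the clock time between blowups from above. The numbers $\hat y$ and $\hat z$ are weights in a distance between cycles. Put $\varphi_0=\Hb$, $\varphi_1=h$, $\varphi_2=|h'|$ and $a_i=\varphi_i(L)$. Define
\begin{gather*}
E_0=\frac mL,\qquad E_1=a_1+\frac{a_0}L,\qquad E_2=a_2+\frac{a_1}L,\\
\rho=\frac1{L\mu},\qquad\eta=1-\rho-E_1,\qquad D=L\mu\eta-E_2,
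\end{gather*}
and, for $i=0,1$,
\[
P_i=E_{i+1}+\bar s\Big(E_{i+1}+\frac{E_i}L\Big),\qquad B_i=2a_i+(1+\hat y)P_i+\hat zE_i .
\]

\begin{assumption}\label{ass}
These numbers can be chosen so that:
\begin{itemize}
\item[(A1)] $h$ is convex on $[L,\infty)$, $h(\bar s)=1/L$, and $h'\ge\mu h$ on $(0,\bar s]$;
\item[(A2)] $D>0$, $\;L(H(u_0)-\rho)>u_0$, and $(1-L)H(u_0)>m$;
\item[(A3)] $B_0<1$, $\;1/L+B_1<(1-\rho)D\hat y$, and $\rho+\bar sB_1<(1-\rho)(\hat z-\hat y)$.
\end{itemize}
\end{assumption}

This assumption is in force through Proposition~\ref{prop:criterion}. By (A1), we have $H(\bar s)\le\rho$, the three functions $\varphi_i$ are nonincreasing on $[L,\infty)$, and comparison with integrals gives
\begin{equation}\label{eq:sums}
\sum_{n\ge1}\varphi_i(nL)\le E_i,\qquad i=0,1,2 .
\end{equation}
Since $D>0$, we have $\eta>0$, $\rho<1$ and $E_1<1$. Fix $\delta>0$ so small that
\[
\delta<(1-L)H(u_0)-m,\qquad a_0+a_1+\delta\le E_1,\qquad a_1+a_2+\delta\le E_2 .
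\]
In particular, $L+\delta<1-m$. Call a time \emph{late} if $e+|e'|+|e''|\le\delta$ from that time on. All large times are late, and for an entire dynamics every time is late.

The flux at time $S+u$ due to the initial law and to the resets up to time $S$ is
\[
b_S(u)=\int_{\tau\le S}h(S+u-\tau)\,\dd R(\tau)-e'(S+u).
\]
By \eqref{eq:env}, if $u\ge L$ and $S+u$ is late, then
\begin{equation}\label{eq:b}
0\le b_S(u)\le E_1,\qquad|b_S'(u)|\le E_2 .
\end{equation}

\subsection{Persistence of large blowups}

\begin{proposition}\label{prop:persist}
Let $(S,U)$ be a blowup of size $\pi\ge L$ with $U$ late. Then there is a blowup $(S',U')$ of size $\pi'>L$, with $S'=U+s$, such that $0<s\le\bar s$ and $[U,S']\subset I$. We have $g<1$ on $[U,S')$, $g(S')=1$, and $\psi<\psi(S')$ on $(S',U')$. Moreover,
\begin{equation}\label{eq:slope}
h(s)\ge\eta,\qquad\text{and}\qquad g'(U+v)\ge D\ \text{ whenever }v\le\bar s\text{ and }h(v)\ge\eta .
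\end{equation}
\end{proposition}

\begin{proof}
We show that $(i)$ the flux crosses the level $1$ transversally, $(ii)$ the neurons reset at $U$ sustain the new blowup for a time $u_0$, and $(iii)$ the blowup then lasts longer than $L$.

$(i)$ For $v\ge0$, equation \eqref{eq:g} reads
\begin{equation}\label{eq:cycle}
g(U+v)=\pi h(v)+\int_{(U,U+v]}h(U+v-\tau)\,\dd R(\tau)+b_S(\pi+v).
\end{equation}
Hence $g(U)\le E_1<1$ and $g(U+\bar s)\ge Lh(\bar s)=1$. Let $s\in(0,\bar s]$ be the first solution of $g(U+s)=1$. By \eqref{eq:idle}, $[U,U+s]\subset I$, so $\dd R=g\,\dd\tau\le\dd\tau$ on $(U,U+s]$. Then \eqref{eq:cycle} gives $1\le h(s)+\rho+E_1$, that is, $h(s)\ge\eta$.

Now differentiate \eqref{eq:cycle} at $v\le\bar s$. The integral contributes a nonnegative term, so $g'(U+v)\ge L\mu h(v)-E_2$. This proves \eqref{eq:slope}. In particular, $g(U+v)>1$ for $s<v\le\bar s$.

$(ii)$ For $v\ge\bar s$, the inequality $g(U+\cdot)\ge Lh$ gives
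\[
\psi(S')-\psi(U+v)\ge L\big(H(v)-H(\bar s)\big)-(v-\bar s).
\]
The right side vanishes at $v=\bar s$. Since $h$ is unimodal and $h'(\bar s)>0$, it first increases and then decreases. At $v=\bar s+u_0$ it is at least $L(H(u_0)-\rho)-u_0>0$. Thus $\psi<\psi(S')$ on $(S',U+\bar s+u_0]$, and $S'$ triggers a blowup of size $\pi'>u_0$.

$(iii)$ Let $u_0\le u\le\min(L,\pi')$. There is no reset in $(S',S'+u)$. Using \eqref{eq:mass}, \eqref{eq:env} and $\int_u^\infty\Hb\le m-u\Hb(u)$, we obtain
\begin{align*}
\psi(S')-\psi(S'+u)&=G(S'+u)-G(S')-u\\
&\ge1-\Hb(u)-\int_u^\infty\Hb-\delta-u\ \ge\ (1-u)H(u)-m-\delta>0 .
\end{align*}
Since $\psi(U')=\psi(S')$, it follows that $\pi'>L$. For $L\le u\le\pi'$ we have $g(S'+u)=b_{S'}(u)<1$. So $\psi$ increases strictly on this last stretch, and it stays below $\psi(S')$ until $U'$.
\end{proof}

Combine this proposition with Lemma~\ref{lem:little}. After some finite time, the blowups of any PMF dynamics form a sequence $(S_k,U_k)_{k\ge0}$ with $U_0$ late and $\pi_k\ge L$. We call such a sequence \emph{regular}. An entire dynamics has large blowups arbitrarily far in the past. Its blowups are therefore indexed by $\mathbb Z$, and each of them starts a regular sequence.

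\subsection{Contraction of blowup histories}

We describe the $k$-th cycle of a regular sequence by $\pi_k$ and by
\[
s_k=S_{k+1}-U_k,\qquad w_k(v)=\big(1-g(U_k+v)\big)\mathbf 1_{[0,s_k]}(v).
\]
We have $0\le w_k\le1$ and $T_{k+1}-T_k=(\lambda/\nu)\|w_k\|_1>0$. On $[U_k,U_{k+1})$, the reset measure is
\begin{equation}\label{eq:dR}
\dd R=\pi_k\delta_{U_k}+\big(\mathbf 1_{[0,s_k]}-w_k\big)(\tau-U_k)\,\dd\tau .
\end{equation}
The past acts on this cycle through the two functions
\[
J_k^i(v)=\int_{\tau\le S_k}\varphi_i(U_k+v-\tau)\,\dd R(\tau)+|e^{(i)}(U_k+v)|,\qquad i=0,1,\quad v\ge0 .
\]
Indeed, \eqref{eq:mass} at $U_k$ and \eqref{eq:cycle} give
\begin{align}
\pi_k&=1-J_k^0(0),\label{eq:pik}\\
g(U_k+v)&=\pi_kh(v)+\int_0^vh(v-u)\,g(U_k+u)\,\dd u+J_k^1(v),\qquad0\le v\le s_k .\label{eq:gk}
\end{align}

Consider a second regular sequence, possibly from another dynamics, and mark its quantities by tildes. Set
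\begin{gather*}
x_k=|\pi_k-\tilde\pi_k|,\qquad y_k=|s_k-\tilde s_k|,\qquad z_k=\|w_k-\tilde w_k\|_1,\qquad d_k=\max\Big(x_k,\frac{y_k}{\hat y},\frac{z_k}{\hat z}\Big),\\
\varepsilon_k=\exp(-ck)+\sup_{[U_k,\infty)}(e+|e'|)+\sup_{[\tilde U_k,\infty)}(\tilde e+|\tilde e'|).
\end{gather*}
The next lemma is the main estimate.

\begin{lemma}\label{lem:memory}
For $i=0,1$, $k\ge0$ and $v\ge0$, there are numbers $0\le c_j\le C\exp(-c(k-j))$ with $\sum_{j=0}^kc_j\le B_i$ such that
\[
|J_k^i(v)-\tilde J_k^i(v)|\le\sum_{j=0}^kc_jd_j+C\varepsilon_k .
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_i$, so that $|\varphi'|=\varphi_{i+1}$. For $0\le j<k$, the reset at $U_j$ has age
\[
\ell_j=U_k+v-U_j=v+\sum_{l=j}^{k-1}(s_l+\pi_{l+1})\ge(k-j)L+s_j
\]
at time $U_k+v$, and
\begin{equation}\label{eq:ages}
|\ell_j-\tilde\ell_j|\le\sum_{l=j}^{k-1}(y_l+x_{l+1}).
\end{equation}
The intervals $[\ell_j-s_j,\ell_j+\pi_j]$ tile $[v+\pi_k,\ell_0+\pi_0]$. By \eqref{eq:env}, the resets up to $S_0$ contribute $O(\exp(-ck))$ to $J_k^i$. Hence \eqref{eq:dR} gives
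\begin{equation}\label{eq:decomp}
J_k^i(v)=\int_{v+\pi_k}^\infty\varphi+\sum_{j=0}^{k-1}Q(\pi_j,\ell_j)-\sum_{j=0}^{k-1}\int w_j(u)\,\varphi(\ell_j-u)\,\dd u+O(\varepsilon_k),
\end{equation}
where $Q(\pi,\ell)=\int_0^\pi\big(\varphi(\ell)-\varphi(\ell+u)\big)\,\dd u$. We compare each of the three terms with its tilded counterpart.

$(i)$ The first term changes by at most $a_ix_k$.

$(ii)$ For the second term, interpolate linearly between the lists $(\pi_j,s_j)_j$ and $(\tilde\pi_j,\tilde s_j)_j$. Along the segment we have $L\le\pi_j\le1$, and the intervals $[\ell_j,\ell_j+\pi_j]$ remain disjoint and ordered, with $\ell_j\ge(k-j)L$. The derivatives
\[
\partial_\pi Q(\pi_j,\ell_j)=\varphi(\ell_j)-\varphi(\ell_j+\pi_j)\in\big[0,\varphi((k-j)L)\big]
\]
therefore sum to at most $a_i$. Since $|\varphi'|$ is nonincreasing and $\pi_j\le1$,
\[
|\partial_\ell Q(\pi_j,\ell_j)|\le|\varphi'(\ell_j)|-|\varphi'(\ell_j+\pi_j)|,\qquad\text{so that}\qquad\sum_{j\le l}|\partial_\ell Q(\pi_j,\ell_j)|\le\varphi_{i+1}((k-l)L).
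\]
By \eqref{eq:ages}, the last quantity bounds the coefficient of $y_l+x_{l+1}$. By \eqref{eq:sums}, these coefficients sum to at most $E_{i+1}$.

$(iii)$ For the $j$-th summand of the third term, we may assume by symmetry that $\tilde s_j\le s_j$. The difference is
\[
\int(w_j-\tilde w_j)(u)\,\varphi(\ell_j-u)\,\dd u+\int\tilde w_j(u)\big(\varphi(\ell_j-u)-\varphi(\tilde\ell_j-u)\big)\,\dd u .
\]
All arguments of $\varphi$ here are at least $(k-j)L$. The difference is thus bounded in absolute value by
\[
\varphi_i((k-j)L)\,z_j+\bar s\,\varphi_{i+1}((k-j)L)\,|\ell_j-\tilde\ell_j| .
\]
The coefficients of the $z_j$ sum to at most $E_i$. By \eqref{eq:ages}, those of the $y_l+x_{l+1}$ sum to at most
\[
\bar s\sum_{n\ge1}\sum_{n'\ge n}\varphi_{i+1}(n'L)\le\bar s\sum_{n\ge1}\Big(\varphi_{i+1}(nL)+\frac{\varphi_i(nL)}L\Big)\le\bar s\Big(E_{i+1}+\frac{E_i}L\Big).
\]

In total, the coefficients of the $x_j$, $y_j$ and $z_j$ sum to at most $2a_i+P_i$, $P_i$ and $E_i$, respectively. Each of them decays exponentially in $k-j$. The lemma follows from the definitions of $d_j$ and $B_i$.
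\end{proof}

\begin{proposition}\label{prop:contract}
There is $\gamma>1$ such that any two regular sequences satisfy
\[
d_k\le C\max_{0\le j\le k}\gamma^{j-k}\varepsilon_j,\qquad k\ge0 .
\]
\end{proposition}

\begin{proof}
Choose $B_i'>B_i$ so that (A3) still holds with $B_i'$ in place of $B_i$. Let $M_k=\max_{j\le k}\gamma^{j-k}d_j$. In Lemma~\ref{lem:memory} we have
\[
\sum_jc_j\gamma^{k-j}\le B_i+C\sum_{n\ge0}\exp(-cn)(\gamma^n-1).
\]
For $\gamma$ close enough to $1$, it follows that
\[
\beta_k^i:=\sup_{v\ge0}|J_k^i(v)-\tilde J_k^i(v)|\le B_i'M_k+C\varepsilon_k .
\]
By \eqref{eq:pik}, $x_k\le\beta_k^0$.

To bound $y_k$ and $z_k$, assume by symmetry that $\tilde s_k\le s_k$, and put $\Delta(v)=g(U_k+v)-\tilde g(\tilde U_k+v)$ on $[0,\tilde s_k]$. On $[0,\bar s]$ we have $h\le1/L$ and $\int h\le\rho$. Equation \eqref{eq:gk} then yields
\[
(1-\rho)\|\Delta\|_\infty\le\frac{x_k}L+\beta_k^1,\qquad(1-\rho)\|\Delta\|_1\le\rho x_k+\bar s\beta_k^1 .
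\]
By \eqref{eq:slope} for the second sequence, $h\ge\eta$ on $[\tilde s_k,s_k]$. By \eqref{eq:slope} for the first, $g'(U_k+\cdot)\ge D$ on that interval. Since $g(U_k+s_k)=1=\tilde g(\tilde U_k+\tilde s_k)$, we get
\[
Dy_k\le|\Delta(\tilde s_k)|,\qquad z_k\le\|\Delta\|_1+y_k .
\]
Insert $x_k\le M_k$ and the bound on $\beta_k^1$ in these estimates. The three inequalities of (A3) give $d_k\le\theta M_k+C\varepsilon_k$ for some $\theta<1$ that depends only on the parameters.

The sequence $\gamma^kM_k=\max_{j\le k}\gamma^jd_j$ is nondecreasing. Hence $\gamma^kM_k\le\theta\gamma^kM_k+C\max_{j\le k}\gamma^j\varepsilon_j$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:criterion}
Under Assumption~\ref{ass}, the pair $(\lambda,\Lambda)$ is globally synchronizing, with $1-m\le\pi_*<1$ and $T_*\le\lambda\bar s/\nu$.
\end{proposition}

\begin{proof}
An entire dynamics exists by Proposition~\ref{prop:limit}, whose proof does not use the present section. Take two entire dynamics, possibly equal, and one cycle in each. For every $n$, these are the $n$-th cycles of two regular sequences with $\varepsilon_j=\exp(-cj)$. Letting $n\to\infty$ in Proposition~\ref{prop:contract} shows that the two cycles have the same data $(\pi_*,s_*,w_*)$. These data determine $I$ and $R$ by \eqref{eq:dR}, and then $G$ by \eqref{eq:mass}. This proves (a), with $T_*=(\lambda/\nu)\|w_*\|_1$. The bounds on $\pi_*$ follow from Lemma~\ref{lem:little} and \eqref{eq:pik}.

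Now compare a regular sequence of an arbitrary PMF dynamics with the periodic one. We have $\varepsilon_k\to0$, and hence $d_k\to0$. If $q_0$ has an exponential moment, both convergences are exponential, because $U_k\ge kL$. This proves the assertions of (b) and (c) about $\pi_k$ and $T_{k+1}-T_k$.

It remains to treat the laws. We have $\|\kappa(u,\cdot,\Lambda)\|_1=\Hb(u)$. The Gaussian formula for $\kappa$ gives $\sup_x\|\partial_\sigma\kappa(L/2,\cdot,x)\|_1<\infty$; see also \cite[Appendix B]{ST}. By the semigroup property, $\|\partial_\sigma\kappa(u,\cdot,\Lambda)\|_1\le C\Hb(u-L/2)$ for $u\ge L$. Insert \eqref{eq:dR} in \eqref{eq:q} and compare the two dynamics cycle by cycle, using \eqref{eq:ages} as in step $(iii)$ of Lemma~\ref{lem:memory}. This gives
\[
\|q(U_k)-q_*\|_{\mathrm{TV}}\le C\sum_{j=0}^k\exp(-c(k-j))\,d_j+C\varepsilon_k,
\]
which completes (b) and (c).
\end{proof}

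\subsection{Verification for $\lambda\ge5\Lambda$}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Here $m\le1/5$. Take
\[
L=3/4,\qquad u_0=1/2,\qquad\mu=36,\qquad\hat y=0.2,\qquad\hat z=0.6,
\]
so that $\rho=1/27$. Lemma~\ref{lem:IG}(2) gives $h(\sigma^\dagger)\ge2>1/L$, so there is $\bar s<\sigma^\dagger\le0.2$ with $h(\bar s)=1/L$. Parts (2) and (4) of that lemma give (A1). Part (3), with $L/m\ge3.75$ and $u_0/m\ge2.5$, gives
\[
a_0\le0.08,\qquad a_1\le0.12,\qquad a_2\le0.5,\qquad H(u_0)\ge0.87 .
\]
It follows that
\begin{gather*}
E_0\le0.267,\qquad E_1\le0.227,\qquad E_2\le0.66,\qquad D\ge19,\\
P_0\le0.35,\qquad P_1\le0.86,\qquad B_0\le0.75,\qquad B_1\le1.41 .
\end{gather*}
Condition (A2) holds because $L(H(u_0)-\rho)>0.62$ and $(1-L)H(u_0)>0.21$. Condition (A3) holds because $B_0<1$ and
\[
1/L+B_1<2.75<3.6<(1-\rho)D\hat y,\qquad\rho+\bar sB_1<0.32<0.38<(1-\rho)(\hat z-\hat y).
\]
Proposition~\ref{prop:criterion} applies, and $\bar s\le m$ gives $T_*\le\Lambda/\nu$.
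\end{proof}

\section{The synchronization threshold}\label{sec:threshold}

In this section, we first construct the cluster solutions, which bound $\lambda_s$ from below for weak noise. We then obtain matching upper bounds from Assumption~\ref{ass}.

\subsection{Cluster solutions for weak noise}

\begin{proposition}\label{prop:cluster}
Fix an integer $K\ge1$ and a number $m$ with $1-1/K<m<1$. As $\Lambda\to\infty$, there is a periodic entire dynamics with one blowup per period, of size $1/K+o(1)$.
\end{proposition}

\begin{proof}
We $(i)$ solve the linear problem for a prescribed periodic set $I$, $(ii)$ adjust the two parameters of $I$, and $(iii)$ verify \eqref{eq:sup}. Throughout we use the following consequence of \eqref{eq:h}: for fixed $\iota>0$, we have $h(\sigma)+|h'(\sigma)|=o(1)\exp(-\sigma)$ uniformly over $\sigma\ge0$ with $|\sigma-m|\ge\iota$.

$(i)$ By Lemma~\ref{lem:IG}(2), there are $\ell_-<\ell_+<\sigma^\dagger$ with $h(\ell_-)=1/2$ and $h(\ell_+)=2K$, and $h'\ge\mu h$ on $(0,\ell_+]$ with $\mu\to\infty$. Thus $H(\ell_+)\le2K/\mu\to0$. Also, $\ell_\pm\to m$.

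Our parameters are the size $\pi$ of a cluster and its age $\ell$ when it triggers a blowup. They range over the rectangle $|\pi-1/K|\le\iota$, $\ell_-\le\ell\le\ell_+$, and all estimates below are uniform on it. Put
\[
\omega=\frac{\ell+\pi}K,\qquad s=\omega-\pi,\qquad s_+=s+\ell_+-\ell,\qquad I=[0,s]+\omega\mathbb Z,
\]
so that $\ell=(K-1)\omega+s$. At $(\pi,\ell)=(1/K,m)$ we have $s=(m-1+1/K)/K\in(0,\pi)$. We can therefore fix $\iota<1/(4K)$ such that $s\ge2\iota$ and $\pi-s\ge2\iota$ on the rectangle for large $\Lambda$.

Let $h_\omega(\theta)=\sum_{n\in\mathbb Z}h(\theta+n\omega)$. For $\theta\in[-s-\iota,s_+]$, the terms with $n\ge K$ have argument at least $\ell+\iota$, and those with $n\le K-2$ have argument at most $\ell_+-\omega$. Hence
\[
h_\omega(\theta)=h(\theta+\ell-s)+o(1)\quad\text{in }C^1([-s-\iota,s_+]).
\]
On this interval, $h_\omega$ is therefore bounded, has integral $o(1)$, and satisfies $h_\omega'\ge-o(1)$. The equation
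\[
g(\theta)=\pi h_\omega(\theta)+\int_0^sh_\omega(\theta-\theta')\,g(\theta')\,\dd\theta'
\]
can thus be solved on $[0,s]$ by a Neumann series. The solution is nonnegative, depends continuously on $(\pi,\ell)$, and has $\int_0^sg=o(1)$. The same formula extends $g$ to an $\omega$-periodic function on $\mathbb R$. For $\theta\in[-\iota,s_+]$, we obtain
\begin{equation}\label{eq:cl}
g(\theta)=\pi h(\theta+\ell-s)+o(1),\qquad g'(\theta)\ge\mu\pi h(\theta+\ell-s)-o(1).
\end{equation}

Integrating the equation over a period gives $\int_s^\omega g=\pi$. Let $G$ be a primitive of $g$ and let $R=G\circ\xi$. Then $\dd R$ is the periodic extension of $\pi\delta_0+g\mathbf 1_{[0,s]}\,\dd\theta$, and \eqref{eq:g} holds with $e=0$. Consequently the left side of \eqref{eq:mass} is a constant $M$, which is continuous in $(\pi,\ell)$.

$(ii)$ Evaluate $M$ at $\sigma=0$. Since $(K-1)\omega=\ell-s$ and $K\omega=\ell+\pi$ lie on opposite sides of $m$ and stay away from it,
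\[
M=\pi\sum_{n\ge0}\Hb(n\omega)+o(1)=K\pi+o(1).
\]
So $M-1$ has opposite signs on the sides $\pi=1/K\pm\iota$ of the rectangle. By \eqref{eq:cl}, $g(s)-1=\pi h(\ell)-1+o(1)$ has opposite signs on the sides $\ell=\ell_\pm$. The Poincar\'e--Miranda theorem gives a point where $M=1$ and $g(s)=1$. At this point, \eqref{eq:mass} holds and $\pi=1/K+o(1)$.

$(iii)$ By \eqref{eq:cl}, $g<1$ on the part of $[-\iota,s_+]$ where $\pi h(\theta+\ell-s)\le1/2$, and $g'>0$ on the remaining part, which lies to its right. Since $g(s)=1$, we conclude that $g<1$ on $[-\iota,s)$ and $g>1$ on $(s,s_+]$. Thus $\psi$ increases strictly on $[0,s]$, and $\psi<\psi(s)$ on $(s,s_+]$.

For $\theta\ge s_+$ and $v=\theta+\ell-s$, the inequality $g(\theta)\ge\pi h(v)$ gives
\[
\psi(s)-\psi(\theta)\ge\pi\big(H(v)-H(\ell_+)\big)-(v-\ell_+).
\]
The right side vanishes at $v=\ell_+$. It first increases and then decreases, since $h$ is unimodal and $\pi h(\ell_+)>1$. At $\theta=\omega-\iota$ it equals $\iota+o(1)$. Hence $\psi<\psi(s)$ on $(s,\omega-\iota]$.

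Finally, $g<1$ on $[\omega-\iota,\omega]$ by periodicity, and $\psi(\omega)=\psi(s)$ because $\int_s^\omega g=\pi=\omega-s$. So $\psi<\psi(s)$ on all of $(s,\omega)$, and \eqref{eq:sup} holds.
\end{proof}

The blowups of these solutions are exactly the flat sections of $\Psi$. Started from $q(0)$, they are therefore also solutions in the sense of \cite{ST}.

\subsection{Strong and weak noise limits}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
The last assertion is Proposition~\ref{prop:cluster} with $m=1/\alpha$. For $1<\alpha<2$ it applies with both $K=1$ and $K=2$, so (a) fails for large $\Lambda$. Thus $\liminf_{\Lambda\to\infty}\lambda_s/\Lambda\ge2$. For $m>1$, the choice $G(\sigma)=\sigma/m$, $I=\mathbb R$ is an entire dynamics without blowups, so $\lambda_s\ge\Lambda$. Theorem~\ref{th:main} gives $\lambda_s\le5\Lambda$.

For the remaining upper bounds, it suffices to check Assumption~\ref{ass}, uniformly over $1/5\le m\le m_0$, in the following two regimes.
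\begin{itemize}
\item $\Lambda\to0$ with $m_0<1$ fixed. We take $0<L<1-m_0$ and $u_0=L/2$.
\item $\Lambda\to\infty$ with $m_0<1/2$ fixed. We take $L=1/2$ and $m_0<u_0<1/2$.
\end{itemize}
In both regimes, \eqref{eq:h} shows that $a_0,a_1,a_2\to0$ and $H(u_0)\to1$. Parts (2) and (4) of Lemma~\ref{lem:IG} show that (A1) eventually holds, with $\mu\to\infty$ and $\bar s\le m\min(1,\Lambda/4)$. Hence $E_1,E_2,\rho,P_1\to0$ and $D\to\infty$, and (A2) eventually holds.

Next, $P_0=\bar sm/L^2+o(1)$. This tends to zero in the first regime, and its upper limit is at most $4m_0^2<1$ in the second. We can therefore fix $\hat z$ and $\hat y=\hat z/2$ so small that $\limsup B_0<1$. Since $B_1\to0$, the other two inequalities of (A3) eventually hold as well.
\end{proof}

\section{Limit of large networks}\label{sec:network}

In this section, we first show that finite networks satisfy \eqref{eq:mass} up to an error that is small uniformly in time. We then show that their limits over arbitrarily late windows are entire dynamics. Theorem~\ref{th:network} follows from the uniqueness results above.

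\subsection{Approximate conservation of mass}

In our units, each delivery takes clock time $1/N$. We realize the network by giving a neuron a fresh drifted Wiener path at time $0$ and at each of its resets. An active neuron follows its path. The threshold is monitored continuously between avalanches and at the end of each delivery.

Let $I^N$ be the complement in $[0,\infty)$ of the open avalanche intervals, and define $\xi^N$ from $I^N$ as before. Let $R^N$ be the number of resets divided by $N$. The length of an avalanche equals its size, which lies in $[1/N,1]$. Hence $\xi^N-R^N$ is the clock time spent outside avalanches, and the original time is $\Psi^N=(\lambda/\nu)(\xi^N-R^N)$. In particular $\xi^N-R^N$ is nondecreasing, so Lemma~\ref{lem:env} holds for $R^N$. A spike is emitted before it is delivered, so $\tau-\xi^N(\tau)\le G^N(\tau)-R^N(\tau)$. Therefore
\begin{equation}\label{eq:supN}
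\tau-G^N(\tau)\le\xi^N(\sigma)-R^N(\sigma),\qquad\tau\le\sigma .
\end{equation}

\begin{lemma}\label{lem:defect}
The defect
\[
\mathcal D^N(\sigma)=G^N(\sigma)-R^N(\sigma)+\int_{\tau\le\sigma}\Hb(\sigma-\tau)\,\dd R^N(\tau)+e(\sigma)-1
\]
satisfies $\sup_{\sigma\ge0}\mathbb E|\mathcal D^N(\sigma)|\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For a given path, let $\theta$ be its first-passage time to zero. Let $\theta^N$ be the first $u\ge1/N$ such that the path is nonpositive throughout $[u-1/N,u]$. Every closed interval of length $1/N$ contains a monitoring time, so the neuron spikes at an age between $\theta$ and $\theta^N$. Almost surely, $\theta^N\downarrow\theta$.

For paths started at $\Lambda$, let $\Hb^N$ be the survival function of $\theta^N$. We have $\mathbb E\theta^1<\infty$, since the last zero of the path is integrable. As $\Hb$ is continuous, $\Hb^N\to\Hb$ uniformly.

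Label the resets in chronological order, with times $r_j$ and ties broken by neuron index. The time $r_j$ is determined by the initial paths and by the paths with labels less than $j$. The $j$-th path is independent of all of these. The variables
\[
Z_j=\mathbf 1_{\{r_j\le\sigma\}}\Big(\mathbf 1_{\{\theta_j^N>\sigma-r_j\}}-\Hb^N(\sigma-r_j)\Big)
\]
are thus martingale differences. By \eqref{eq:env},
\[
\mathbb E\Big(\frac1N\sum_jZ_j\Big)^2\le\frac1N\,\mathbb E\int_{\tau\le\sigma}\Hb^N(\sigma-\tau)\,\dd R^N(\tau)\le\frac{1+\mathbb E\theta^1}N .
\]
The same bound holds with $\theta$ and $\Hb$ in place of $\theta^N$ and $\Hb^N$. Moreover, by Lemma~\ref{lem:env} and dominated convergence,
\[
\int_{\tau\le\sigma}(\Hb^N-\Hb)(\sigma-\tau)\,\dd R^N(\tau)\le2\sum_{n\ge0}\sup_{[n,n+1]}(\Hb^N-\Hb)\longrightarrow0 .
\]

The $N$ initial paths are independent and identically distributed, and $e$ is continuous. So the fraction of them with $\theta>\sigma$ and the fraction with $\theta^N>\sigma$ both converge to $e(\sigma)$ in $L^1$, uniformly in $\sigma$. The active fraction $1-G^N(\sigma)+R^N(\sigma)$ lies between the total count made with $\theta$ and the one made with $\theta^N$. The lemma follows.
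\end{proof}

\subsection{Identification of the limits}

Realize all the networks on one probability space. Let $\sigma_N$ be deterministic times, either all equal to $0$ or tending to infinity. Translate the clock of the $N$-th network so that $\sigma_N$ becomes $0$, and subtract $R^N(\sigma_N)$ from $G^N$ and $R^N$. Closed sets are said to converge if their distance functions converge locally uniformly.

\begin{proposition}\label{prop:limit}
Every sequence of sizes $N\to\infty$ has a subsequence with the following property almost surely. Each of its subsequences has a further one along which $I^N\to I$, and $G^N\to G$ and $\Psi^N\to\Psi$ locally uniformly. The limit is a PMF dynamics started from $q_0$ if $\sigma_N=0$, and an entire dynamics if $\sigma_N\to\infty$. In particular, both types of dynamics exist for all parameters.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:defect}, the translated defects tend to zero in $L^1_{\mathrm{loc}}$ almost surely along a subsequence. Fix such an outcome. By Lemma~\ref{lem:env} and the theorems of Helly and Arzel\`a--Ascoli, we may assume that $R^N\to R$ at the continuity points of a right-continuous function $R$, and that $I^N\to I$. The gaps of $I$ have length at most $1$. Define
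\[
G(\sigma)=1+R(\sigma)-\int_{\tau\le\sigma}\Hb(\sigma-\tau)\,\dd R(\tau)-e(\sigma),
\]
with $e=0$ if $\sigma_N\to\infty$. This function is continuous, since the jumps cancel, and it vanishes at $0$ if $\sigma_N=0$.

By \eqref{eq:env}, the contribution of the remote past to the integral is small uniformly in $N$. Hence $G^N\to G$ in $L^1_{\mathrm{loc}}$. The $G^N$ are nondecreasing and $G$ is continuous, so the convergence is locally uniform.

Outside the countable set of right endpoints of gaps of $I$, we have $\xi^N\to\xi$. Also $|R^N-G^N\circ\xi^N|\le1/N$. Thus $R=G\circ\xi$ outside a countable set, and everywhere by right-continuity. This gives \eqref{eq:mass}. Passing to the limit in \eqref{eq:supN} in the same way gives \eqref{eq:sup}. Finally, the nondecreasing functions $\Psi^N$ converge outside a countable set to the continuous function $\Psi$, so they converge locally uniformly.
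\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:network}]
(1) Suppose first that $\lambda\ge5\Lambda$ and $q_0=\delta_\Lambda$. Then $e=\Hb$, so we may add a unit atom at $0$ to $\dd R$ and set $e=0$. Lemma~\ref{lem:env} remains valid, because the resets in $(0,b]$ have mass at most $b$. The proof of Proposition~\ref{prop:persist} applies with $U=0$, $\pi=1$ and $b_S=0$, and then to every later blowup. The dynamics is therefore nondegenerate.

For any nondegenerate dynamics, Lemma~\ref{lem:unique} and Proposition~\ref{prop:limit} show that $(G^N,I^N,\Psi^N)\to(G,I,\Psi)$ in probability. Give each neuron $i$ its own sequence of paths, the same for all $N$. Let $Y_i$ be the process that follows these paths and, after hitting zero at time $\tau$, restarts from $\Lambda$ at time $\min(I\cap[\tau,\infty))$. The $Y_i$ are independent, since $I$ is deterministic. Their mean spike count solves \eqref{eq:mass} for this set $I$. For fixed $I$ that is a linear Volterra equation, so the mean count is $G$, and $Y_i(\sigma)$ has law $q(\sigma)$ for $\sigma\in I$.

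The laws of the hitting times of $Y_i$ have no atoms. These times thus almost surely avoid the endpoints of blowups, as well as any given time $\sigma$. Since $\theta^N\to\theta$ and $I^N\to I$, an induction shows that the successive spike and reset times of neuron $i$ converge in probability to those of $Y_i$. If $\sigma\in I$ is neither a trigger nor an exit time, $\Psi$ is strictly increasing near $\sigma$. The clock of the network at time $t=\Psi(\sigma)$ then tends to $\sigma$. Hence the potential of neuron $i$ at time $t$ converges in probability to $Y_i(\sigma)$.

(2) Take any sequence of pairs $(N,\sigma_N)$ with both entries tending to infinity. By Proposition~\ref{prop:limit} and property (a), every limit is a translate of the periodic dynamics. Its set $I$ consists of intervals of length $s_*>0$ separated by gaps of length $\pi_*$. Since $I^N\to I$, consecutive gaps of $I^N$ of length at least $\pi_{\min}$ in a bounded window converge to consecutive gaps of $I$. Their lengths, which are the avalanche sizes, tend to $\pi_*$. The increments of $\Psi^N$ between them tend to $T_*$. Every subsequence thus has a further one along which the stated convergence holds almost surely, and this proves convergence in probability.
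\end{proof}

\appendix
\section{Bounds on the first-passage density}\label{app}

This appendix collects the properties of the density \eqref{eq:h} used above.

\begin{lemma}\label{lem:IG}
Write $u=\sigma/m$.
\begin{itemize}
\item[(1)] The density $h$ is unimodal.
\item[(2)] Let $\sigma^\dagger\in(0,m)$ be the point where $z=2$. Then $\sigma^\dagger\le m\min(1,\Lambda/4)$, and
\[
h(\sigma^\dagger)\ge\frac{0.1}m\max\Big(4,\frac4\Lambda,\frac{\sqrt\Lambda}2\Big),\qquad\frac{h'}h\ge\frac1m\max\Big(7.3,\frac2\Lambda,2\sqrt\Lambda\Big)\ \text{ on }(0,\sigma^\dagger].
\]
\item[(3)] For $u>1$,
\[
h(\sigma)\le\frac{0.242}{\sigma(u-1)},\qquad\Hb(\sigma)\le0.242\ln\frac u{u-1},\qquad|h'(\sigma)|\le\frac1{\sigma^2}\Big(\frac{0.363}{u-1}+\frac{0.232\,(u+1)}{(u-1)^2}\Big).
\]
\item[(4)] We have $h''(\sigma)\ge0$ if $u\ge2$, or if $u\ge2\Lambda/3$, or if $u>1$ and $\Lambda(1-u^{-2})^2\ge4$.
\end{itemize}
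\end{lemma}

\begin{proof}
For $u\ne1$, direct computation gives
\[
\chi(u)=\frac{z\,\mathsf n(z)}{u|1-u|},\qquad(\ln\chi)'=\frac{\Lambda(1-u^2)-3u}{2u^2}=\frac{z^2-3}{2u}+\frac{z^2}{1-u}.
\]
The quadratic $\Lambda(1-u^2)-3u$ has one positive root, which proves (1).

On $(0,\sigma^\dagger]$ we have $z\ge2$, hence $u\le\Lambda/4$, and also $z/(1-u)\ge\sqrt\Lambda$. It follows that $(\ln\chi)'\ge\max(2/\Lambda,2\sqrt\Lambda)$ there. By the Cauchy--Schwarz inequality, we also have
\[
(\ln\chi)'\ge\frac1{2u}+\frac4{1-u}\ge\big(2+1/\sqrt2\big)^2>7.3 .
\]
At $\sigma^\dagger$ we have $z\,\mathsf n(z)>0.1$ and $u(1-u)\le\min(1/4,\Lambda/4,2/\sqrt\Lambda)$. This proves (2).

For $u>1$,
\[
|(\ln\chi)'|=\frac3{2u}+\frac{\Lambda(u^2-1)}{2u^2}=\frac3{2u}+\frac{z^2(u+1)}{2u(u-1)} .
\]
The bounds on $h$ and $h'$ in (3) follow from $z\,\mathsf n(z)\le0.242$ and $z^3\mathsf n(z)\le0.463$. The bound on $\Hb$ follows by integration.

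Finally, $\chi''/\chi=((\ln\chi)')^2+3/(2u^2)-\Lambda/u^3$. This is nonnegative if $u\ge2\Lambda/3$. For $u>1$, the square is at least $3\Lambda(u^2-1)/(2u^3)$, and also at least $\Lambda^2(1-u^{-2})^2/4$. These two bounds give the other cases of (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCP} M. J. C\'aceres, J. A. Carrillo and B. Perthame. Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states. \emph{J. Math. Neurosci.} 1 (2011), article 7.

\bibitem{CTV} Q. Cormier, E. Tanr\'e and R. Veltz. Hopf bifurcation in a mean-field model of spiking neurons. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} 125 (2015), 2451--2492.

\bibitem{DPS} R. E. L. DeVille, C. S. Peskin and J. H. Spencer. Dynamics of stochastic neuronal networks and the connections to random graph theory. \emph{Math. Model. Nat. Phenom.} 5 (2010), 26--66.

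\bibitem{DeZ} L. DeVille and Y. Zeng. Synchrony and periodicity in an excitable stochastic neural network with multiple subpopulations. arXiv:1310.8560.

\bibitem{DPSZ} X. Dou, B. Perthame, D. Salort and Z. Zhou. Noisy integrate-and-fire equation: continuation after blow-up. arXiv:2409.14749.

\bibitem{DTXZ} X. Dou, L. Tao, Z. Xue and Z. Zhou. Resolving the blow-up: a time-dilated numerical framework for multiple firing events in mean-field neuronal networks. arXiv:2603.18475.

\bibitem{DZ} X. Dou and Z. Zhou. Dilating blow-up time: a generalized solution of the NNLIF neuron model and its global well-posedness. arXiv:2206.06972.

\bibitem{Li} J. D. C. Little. A proof for the queuing formula $L=\lambda W$. \emph{Oper. Res.} 9 (1961), 383--387.

\bibitem{MaS} A. Mauroy and R. Sepulchre. Global analysis of a continuum model for monotone pulse-coupled oscillators. arXiv:1102.4511.

\bibitem{MS} R. E. Mirollo and S. H. Strogatz. Synchronization of pulse-coupled biological oscillators. \emph{SIAM J. Appl. Math.} 50 (1990), 1645--1662.

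\bibitem{PT} N. Papadopoulos and T. Taillefumier. Physical blowups via buffered time change in a mean-field neural network. arXiv:2508.15961.

\bibitem{Pe} C. S. Peskin. \emph{Mathematical Aspects of Heart Physiology}. Courant Institute, New York, 1975.

\bibitem{ST} L. Sadun and T. Taillefumier. Global solutions with infinitely many blowups in a mean-field neural network. arXiv:2205.08035.

\bibitem{TW} T. Taillefumier and P. Whitman. Characterization of blowups via time change in a mean-field neural network. arXiv:2205.07155.

\end{thebibliography}

\end{document}
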